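\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\G}{\mathrm{G}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Int}{Int}
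\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\PD}{PD}

\begin{document}

\title{Smoothing locally flat 4-manifolds in 6-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the question, left open by Daher and Powell, of whether a locally flat embedding of a smooth $4$-manifold in a smooth $6$-manifold can be made smooth by an arbitrarily small homotopy. If the $4$-manifold is orientable, this is always possible. In contrast, every compact nonorientable $4$-manifold has a locally flat embedding that is not homotopic to any smooth one. In general we find a complete obstruction, consisting of one element of $\Z/2$ for each component. We deduce that topological concordance implies smooth concordance for orientable $3$-manifolds in $5$-manifolds, but not for nonorientable ones.
\end{abstract}

\maketitle

\section{Introduction}

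A locally flat submanifold of codimension two has a normal vector bundle, so when the ambient manifold is smooth one expects to be able to smooth the submanifold too. This is classical for curves in $3$-manifolds, and Wall~\cite{Wall-codim2} proved it for locally flat $\PL$ submanifolds. Schultz showed that a locally flat embedding $Y^m\to N^{m+2}$ with $m\geq 5$ is isotopic to one that is smooth for some smooth structure on~$Y$; see~\cite[\S1.2]{DP}. For $m=3$ an isotopy does not suffice, because of Lashof's nonsmoothable knot $S^3\subseteq S^5$~\cite{Lashof}. Nevertheless Daher and Powell~\cite[Theorem~A]{DP} proved that every locally flat $3$-manifold in a smooth $5$-manifold becomes smooth after an arbitrarily small homotopy.

The expectation has its limits. For $m=2$, a knot that is topologically but not smoothly slice bounds a disc that no homotopy rel.\ boundary will smooth. In high dimensions the same happens if the smooth structure on $Y$ is prescribed, since an exotic $m$-sphere that does not bound a parallelisable manifold has no smooth embedding in $S^{m+2}$~\cite{Kervaire}.

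These results say nothing about $m=4$, and Daher and Powell record that case as open~\cite[\S1.2]{DP}. Call a locally flat embedding $f\colon Y\to N$ of smooth manifolds \emph{smoothly approximable} if it is homotopic rel.\ boundary to smooth embeddings by arbitrarily small homotopies.

\begin{question}\label{q:main}
Is every locally flat embedding of a compact smooth $4$-manifold in a smooth $6$-manifold smoothly approximable?
\end{question}

We show that, for a given $4$-manifold, the answer is positive exactly when it is orientable.

\subsection{Locally flat does not imply homotopic to smooth}
Our first result answers Question~\ref{q:main} in the negative, even if large homotopies are allowed.

\begin{thmx}\label{thm:example}
Let $Y$ be a compact, connected, nonorientable smooth $4$-manifold. There is a compact orientable smooth $6$-manifold $N$, closed if $Y$ is closed, and a locally flat embedding $f\colon Y\to N$ that is not homotopic rel.\ boundary to a smooth embedding.
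\end{thmx}

\subsection{The complete obstruction to smooth approximation}
A tubular neighbourhood of a locally flat embedding $f\colon Y^4\to N^6$ has two smooth structures, one as a vector bundle over $Y$ and one as an open subset of $N$. Their Kirby--Siebenmann difference is a class
\[
\kappa(f)\in H^3(Y,\partial Y;\Z/2)\cong H_1(Y;\Z/2).
\]
Evaluating the orientation character of each component on this class gives
\[
\omega(f):=w_1(Y)\frown \PD(\kappa(f))\in H_0(Y;\Z/2).
\]

\begin{thmx}\label{thm:obstruction}
A locally flat embedding $f$ of a compact smooth $4$-manifold in a smooth $6$-manifold is smoothly approximable if and only if $\omega(f)=0$.
\end{thmx}

\begin{corx}\label{cor:orientable}
Every locally flat embedding of a compact orientable smooth $4$-manifold in a smooth $6$-manifold is smoothly approximable.
\end{corx}

Here the $6$-manifold need not be orientable and the fundamental groups are arbitrary. The $4$-manifold keeps its given smooth structure, and is not stabilised.

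\begin{example}
Precomposing a smooth embedding with a homeomorphism gives a locally flat embedding. So by Corollary~\ref{cor:orientable}, homeomorphic closed orientable smooth $4$-manifolds embed smoothly in the same $6$-manifolds, and in the same homotopy classes. For the target $\R^6$ this follows from the criterion of Cappell and Shaneson~\cite{CS-R6}.
\end{example}

\subsection{Concordance of 3-manifolds in 5-manifolds}
Let $\Sigma$ be a closed $3$-manifold and let $e_0,e_1\colon\Sigma\to X$ be smooth embeddings in a smooth $5$-manifold without boundary. A \emph{topological} (respectively \emph{smooth}) \emph{concordance} between them is a locally flat (respectively smooth) embedding $\Sigma\times I\to X\times I$ that equals $e_i\times\Id$ near $\Sigma\times\{i\}$. For surfaces in $4$-manifolds the two notions give the same equivalence relation, whether or not the surface is orientable~\cite[\S1.1]{DP}. One dimension higher, orientability matters.

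\begin{thmx}\label{thm:concordance}
Let $\Sigma$ be a closed connected $3$-manifold.
\begin{enumerate}[label=(\roman*)]
\item\label{it:conc1} If $\Sigma$ is orientable, then topologically concordant smooth embeddings of $\Sigma$ in a $5$-manifold are smoothly concordant.
\item\label{it:conc2} If $\Sigma$ is nonorientable and hyperbolic, then there are two smooth embeddings $\Sigma\to\Sigma\times T^2$ that are topologically but not smoothly concordant.
\end{enumerate}
\end{thmx}

\subsection{Towards the proof of Theorem~\ref{thm:obstruction}}
If $\kappa(f)=0$ then smoothing theory provides a small isotopy to a smooth embedding. So the task is to decide how much $\kappa(f)$ can change under a small homotopy.

Daher and Powell alter a $3$-manifold by inserting Lashof's knot at a point. We insert a nonsmoothable knot along a circle $\gamma\subseteq Y$, which changes $\kappa(f)$ by $[\gamma]$. This works when $\gamma$ preserves the orientation of $Y$. If the normal bundle of $Y$ is nonorientable along $\gamma$, the knot comes back as its mirror image, so we choose one that is concordant to its mirror image.

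For the converse we show that a smooth approximation forces the normal invariant of the exotic tubular neighbourhood to vanish. This uses codimension two, through a construction of Cappell and Shaneson~\cite{CS-PL}. The normal invariant in turn detects the Bockstein of $\kappa(f)$. The same Bockstein distinguishes the exotic $\RP^4$ of~\cite{CS-new}, and Orson, Powell and Randal-Williams~\cite[\S8]{OPR} use it to obstruct smooth pseudo-isotopies of $4$-manifolds.

\subsection{Discussion}
Our obstruction also applies in higher dimensions, where it gives orientable counterexamples for every $m\geq5$; see Remark~\ref{rem:high}. Hence, for $m\geq1$, all locally flat codimension two embeddings of compact orientable smooth $m$-manifolds are smoothly approximable if and only if $m\in\{1,3,4\}$. Without the orientability hypothesis, the list is $m\in\{1,3\}$.

Theorem~\ref{thm:obstruction} concerns small homotopies. When $\omega(f)\neq0$, Theorem~\ref{thm:example} shows that a large homotopy need not help, but we do not determine for which $f$ it does.

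\medskip
\noindent\textbf{Organisation.}
Section~\ref{sec:kappa} defines $\kappa$. In Section~\ref{sec:knot} we modify it by local knotting, and in Section~\ref{sec:normal} we use normal invariants to restrict its possible changes. Sections~\ref{sec:proofB}, \ref{sec:proofD} and~\ref{sec:proofA} contain the proofs of Theorems~\ref{thm:obstruction}, \ref{thm:concordance} and~\ref{thm:example} respectively.

\medskip
\noindent\textbf{Conventions.}
An embedding $f\colon Y\to N$ of positive codimension satisfies $f^{-1}(\partial N)=\partial Y$, and near $\partial Y$ it is smooth and transverse to $\partial N$. Homotopies rel.\ boundary are constant near $\partial Y$; by uniqueness of collars this loses no generality. We write $M_\sigma$ for a manifold $M$ equipped with the smooth structure $\sigma$.

\section{The Kirby--Siebenmann class of an embedding}\label{sec:kappa}

\subsection{Smoothing theory}
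Let $M$ be a smooth $n$-manifold and let $C\subseteq M$ be a closed subset. For us $C$ will be empty, or $\partial M$, or a codimension zero submanifold. A \emph{smoothing of $M$ rel.\ $C$} is a smooth structure on the underlying topological manifold that agrees with the given one near $C$.

\begin{theorem}[{Kirby--Siebenmann~\cite[Essay~IV, Theorem~10.1; Essay~I, Theorem~4.1]{KS}}]\label{thm:KS}
Suppose that $n\geq6$, or that $n=5$ and $\partial M\subseteq C$. Concordance classes of smoothings rel.\ $C$ correspond bijectively to homotopy classes of maps $(M,C)\to(\Top/\OO,*)$. If $\sigma$ and $\sigma'$ are concordant, then there is an arbitrarily small isotopy, fixed near $C$, from the identity to a diffeomorphism $M_\sigma\to M_{\sigma'}$.
\end{theorem}

Composition with $\Top/\OO\to\Top/\PL\simeq K(\Z/2,3)$ assigns to each smoothing a class
\[
d(\sigma)\in H^3(M,C;\Z/2).
\]
The fibre $\PL/\OO$ of this map is $6$-connected. So for $n\in\{5,6\}$, under the hypotheses of the theorem, $d$ is a bijection on concordance classes.

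If $h\colon M\to M'$ is an open topological embedding of smooth manifolds that is a local diffeomorphism near $C$, let $d(h)$ be the class of the smoothing pulled back along $h$. It is the primary obstruction to making the stable topological derivative of $h$ linear. It is therefore natural under restriction to open subsets, and unchanged by taking the product with an identity map. It also satisfies the chain rule
\begin{equation}\label{eq:chain}
d(h'\circ h)=d(h)+h^*d(h').
\end{equation}

\subsection{The class $\kappa$}
Let $m\in\{3,4\}$. Let $f\colon Y^m\to N^{m+2}$ be a locally flat embedding of smooth manifolds, with $Y$ compact, and suppose that $f$ is a smooth embedding near $C\supseteq\partial Y$. A \emph{tubular neighbourhood} of $f$ is a smooth rank two vector bundle $p\colon E\to Y$, together with an open embedding $F\colon E\to N$ that extends $f$ and is a local diffeomorphism over a neighbourhood of $C$.

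Kirby and Siebenmann~\cite{KS-normal} proved existence and uniqueness of normal bundles in codimension two, in ambient dimensions other than four. Since $\Top(2)\simeq\OO(2)$, it follows that tubular neighbourhoods exist, and that their germs along the zero section are unique up to isotopy and bundle isomorphism. Both statements hold relative to a germ prescribed near a closed subset of $Y$.

\begin{definition}
Set
\[
\kappa_C(f):=d(F)\in H^3(E,p^{-1}(C);\Z/2)\cong H^3(Y,C;\Z/2),
\]
and $\kappa(f):=\kappa_{\partial Y}(f)$. By uniqueness, these classes do not depend on $F$.
\end{definition}

\begin{lemma}\label{lem:isotopy}
If $\kappa(f)=0$, then there is an arbitrarily small locally flat isotopy rel.\ boundary from $f$ to a smooth embedding.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:KS} there is an arbitrarily small isotopy $h_t$ of $E$, fixed near $\partial E$, such that $h_0=\Id$ and $F\circ h_1$ is a smooth open embedding. Restrict $F\circ h_t$ to the zero section.
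\end{proof}

\begin{lemma}\label{lem:satellite}
Let $F\colon E\to N$ be a tubular neighbourhood of $f$. If $g\colon Y\to E$ is a locally flat embedding homotopic rel.\ boundary to the zero section, then $\kappa(F\circ g)=\kappa(g)+\kappa(f)$.
\end{lemma}

\begin{proof}
If $F'$ is a tubular neighbourhood of $g$, then $F\circ F'$ is one for $F\circ g$. By~\eqref{eq:chain} we have $\kappa(F\circ g)=\kappa(g)+g^*d(F)$, and the homotopy shows that $g^*d(F)=\kappa(f)$.
\end{proof}

\section{Knotting along a circle}\label{sec:knot}

\subsection{A nonsmoothable knot concordant to its mirror image}
We use the classification of $3$-knots up to concordance. It is due to Levine~\cite{Levine} in the smooth case and to Cappell and Shaneson~\cite{CS-knots} in the topological case.

\begin{theorem}\label{thm:knots}
Taking Seifert matrices gives an isomorphism from the concordance group of oriented locally flat knots $S^3\subseteq S^5$ to the algebraic concordance group of integer matrices $A$ with $A+A^T$ unimodular. For a smooth knot, the signature of $A+A^T$ is divisible by $16$.
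\end{theorem}

A \emph{long knot} is a locally flat embedding $\ell\colon D^3\to D^3\times\R^2$ that equals the zero section near $\partial D^3$. A concordance of long knots is a locally flat embedding $I\times D^3\to I\times D^3\times\R^2$ that is a product near the ends and equals the zero section near $I\times\partial D^3$. Let $\rho$ be the reflection $(x,z_1,z_2)\mapsto(x,z_1,-z_2)$ of $D^3\times\R^2$.

\begin{lemma}\label{lem:knot}
There is a long knot $\ell$ with $\kappa(\ell)\neq0\in H^3(D^3,\partial D^3;\Z/2)$ that is concordant to $\rho\circ\ell$.
\end{lemma}

\begin{proof}
The $E_8$ graph is a tree, so it is bipartite. Let $B$ be the incidence matrix between its two classes of vertices, and put
\[
A=\begin{pmatrix}\Id&-B\\0&\Id\end{pmatrix},\qquad P=\begin{pmatrix}\Id&-B\\0&-\Id\end{pmatrix}.
\]
Then $A+A^T$ is the $E_8$ form, and multiplying out gives $P^TAP=A^T$. By Theorem~\ref{thm:knots} there is a locally flat knot $K$ in the algebraic concordance class of $A$. Using local flatness and the topological disc theorem, make $K$ standard near the point at infinity. After rescaling, it is then the closure of a long knot $\ell$. If $\kappa(\ell)$ were zero, Lemma~\ref{lem:isotopy} would make $K$ concordant to a smooth knot. This is impossible because the signature is $8$.

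Let $V$ be a Seifert manifold for $K$, with Seifert form $\theta(x,y)=\lk(x,y^+)$. Extend $\rho$ to a reflection of $S^5$, and orient $\rho K$ and $\rho V$ using $\rho$. The reflection negates linking numbers and exchanges the positive and negative normal directions. Linking of $2$-cycles in $S^5$ is skew-symmetric, so the Seifert form of $\rho V$ is
\[
\lk(\rho x,(\rho y)^+)=-\lk(x,y^-)=-\lk(x^+,y)=\theta(y,x).
\]
Thus $\rho K$ lies in the class of $A^T$, which is congruent to $A$. By Theorem~\ref{thm:knots} there is a concordance $c\colon I\times S^3\to I\times S^5$ from $K$ to $\rho K$. Orientation-preserving homeomorphisms of $S^3$ are isotopic to the identity, so we may assume that $c$ is a product near the ends and has the required parametrisations there.

It remains to straighten $c$ near the arc $I\times\{\infty\}$. Trivialising the normal bundle of $c$ near this arc gives an open embedding $j\colon I\times\R^3\times\R^2\to I\times S^5$ that is standard near the ends. The class $d(j)$ lies in $H^3(I,\partial I;\Z/2)=0$. By Theorem~\ref{thm:KS} and isotopy extension, an ambient isotopy rel.\ ends makes $j$ a smooth embedding near the arc. Smooth arcs in $I\times S^5$ are unknotted. Their parametrised tubular neighbourhoods differ by elements of $\pi_1(\mathrm{SO}(5))$, and these are realised by loops of rotations of $S^5$ fixing $\infty$. Hence a homeomorphism of $I\times S^5$, equal to the identity near the ends, makes $c$ standard near $I\times\{\infty\}$. Deleting a neighbourhood of this arc and rescaling gives a concordance from a rescaled copy of $\ell$ to its image under $\rho$.
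\end{proof}

\subsection{Changing $\kappa$}

\begin{proposition}\label{prop:realise}
Let $E\to Y$ be a smooth rank two vector bundle over a compact smooth $4$-manifold. Let $\gamma\subseteq\Int Y$ be a disjoint union of smoothly embedded circles, each of which preserves the orientation of $Y$. Then there are locally flat embeddings $g\colon Y\to E$, arbitrarily close to the zero section and equal to it near $\partial Y$, with $\PD(\kappa(g))=[\gamma]$.
\end{proposition}

\begin{proof}
The construction takes place near each circle separately, so assume that $\gamma$ is connected. It has a tubular neighbourhood $T=S^1\times D^3$, and for some $a\in\{0,1\}$ we can write
\[
E|_T=\big([0,1]\times D^3\times\R^2\big)\big/\big((1,v)\sim(0,\rho^av)\big).
\]
Let $g$ be the zero section outside $T$. If $a=0$, let $g=\Id\times\ell$ on $T$, where $\ell$ is the knot of Lemma~\ref{lem:knot}. If $a=1$, use $\Id\times\ell$ over $[0,1-\delta]$, and use the concordance from $\ell$ to $\rho\circ\ell$ over $[1-\delta,1]$. In both cases the ends match, and we obtain a locally flat embedding.

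Now shrink the knot and the concordance by the factor $\delta$ in the coordinates $D^3\times\R^2$, and extend them by the zero section. The resulting embeddings converge to the zero section as $\delta\to0$.

Put $C=Y\setminus\Int T$. Then $\kappa(g)$ is the image of
\[
\kappa_C(g)\in H^3(Y,C;\Z/2)\cong H^3(T,\partial T;\Z/2)\cong\Z/2,
\]
and the generator of this group maps to the Poincar\'e dual of $[\gamma]$. Over a small open interval $J\subseteq(0,1-\delta)$ we may take the tubular neighbourhood of $g$ to be the product of $J$ with one for $\ell$. The restriction of $\kappa_C(g)$ to $H^3(J\times D^3,J\times\partial D^3;\Z/2)$ is then $\kappa(\ell)\neq0$. So $\kappa_C(g)$ is the generator.
\end{proof}

\section{Normal invariants and smooth spines}\label{sec:normal}

In this section we prove the following, which is the source of all our negative results.

\begin{proposition}\label{prop:spine}
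Let $Y$ be a closed connected smooth manifold of dimension $m\geq4$, let $E\to Y$ be a smooth rank two vector bundle, and let $\sigma$ be a smoothing of $E$. If the zero section is homotopic to a smooth embedding $g\colon Y\to E_\sigma$, then
\[
\Sq^1d(\sigma)=0\in H^4(E;\Z/2)\cong H^4(Y;\Z/2).
\]
\end{proposition}

Let $p\colon D\to Y$ be the unit disc bundle of $E$ and let $S=\partial D$. Identify $E$ with $\Int D$ by a radial diffeomorphism. By Theorem~\ref{thm:KS}, $\sigma$ is isotopic to the restriction of a smoothing of $D$. So we may assume that $\sigma$ is a smoothing of $D$ and that $g$ is a smooth embedding in $\Int D_\sigma$.

Let $D'\subseteq\Int D_\sigma$ be a closed smooth tubular neighbourhood of $g$, with projection $p'\colon D'\to Y$ and boundary $S'$. Put $W=D\setminus\Int D'$, so that $\partial W=S\sqcup S'$.

\subsection{Retracting the exterior}
The next lemma is a version of the codimension two Poincar\'e embedding construction in~\cite[\S1]{CS-PL}. We prove it in the form we need, with no orientability assumptions.

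\begin{lemma}\label{lem:retract}
There is a map $r\colon D\to D$, homotopic to the identity rel.\ $S$, such that $r(W)\subseteq S$ and $r|_{D'}\colon D'\to D$ is a smooth linear isomorphism of disc bundles over $Y$.
\end{lemma}

\begin{proof}
The inclusion $D'\to D$ is a homotopy equivalence. Let $o$ be the orientation system of $D$. For every local system $\mathcal L$ on $D$, duality and excision give
\begin{equation}\label{eq:acyclic}
H^k(W,S;\mathcal L)\cong H_{m+2-k}(W,S';\mathcal L\otimes o)\cong H_{m+2-k}(D,D';\mathcal L\otimes o)=0.
\end{equation}

We have $p|_{D'}\simeq p\circ g\circ p'\simeq p'$. By homotopy extension, $p$ is homotopic rel.\ $S$ to a map $q\colon D\to Y$ with $q|_{D'}=p'$. Let $\Z^w$ be the orientation system of the rank two bundle $q^*E$ over $D$. This bundle has a tautological unit section over $S$. The only obstruction to extending it over $W$ lies in $H^2(W,S;\Z^w)$, which vanishes by~\eqref{eq:acyclic}. An extension is a map $s\colon W\to S$ with $s|_S=\Id$ and $p\circ s=q|_W$. In particular $s|_{S'}\colon S'\to S$ is a fibre-preserving map of circle bundles over $Y$.

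We claim that it has degree $\pm1$ on fibres. Consider the relative Euler class $e\in H^2(D,W;\Z^w)$ of $q^*E$ with the section $s$, and the restriction maps
\[
H^2(D,S;\Z^w)\longleftarrow H^2(D,W;\Z^w)\longrightarrow H^2(D',S';\Z^w).
\]
The left map is an isomorphism by~\eqref{eq:acyclic}, and the right map is an isomorphism by excision. The bundles $D$ and $D'$ both have first Stiefel--Whitney class $w_1(Y)+g^*w_1(TD)$, so each outer group is infinite cyclic and generated by the Thom class. Since $q\simeq p$ rel.\ $S$, the class $e$ maps to the Thom class on the left. It therefore maps to a generator on the right. Its value on a fibre of $(D',S')$ is the degree in question, which proves the claim.

The inclusion of $\OO(2)$ in the monoid of homotopy self-equivalences of $S^1$ is a homotopy equivalence. So $s|_{S'}$ is fibre homotopic to the restriction of a smooth linear isometry $u\colon D'\to D$. Modify $s$ in a collar of $S'$, keeping $p\circ s=q|_W$, so that $s|_{S'}=u|_{S'}$. Now set $r=s\cup u$. Then $r|_S=\Id$, and $p\circ r=q$ is homotopic to $p$ rel.\ $S$. As $p$ is a homotopy equivalence, $r$ is homotopic to the identity rel.\ $S$.
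\end{proof}

\subsection{The normal invariant vanishes}
Recall that $[D,\G/\OO]$ classifies smooth degree one normal maps of pairs $(M,\partial M)\to(D,S)$, up to normal bordism of pairs and isomorphism of the target bundle~\cite[Chapter~10]{Wall-book}. The map $\Top/\OO\to\G/\OO$ sends the class of $\sigma$ to the normal invariant of the homeomorphism $\Id\colon D_\sigma\to D$.

\begin{lemma}\label{lem:normal}
The class of $\sigma$ maps to zero in $[D,\G/\OO]$.
\end{lemma}

\begin{proof}
Let $H\colon D_\sigma\times I\to D$ be a homotopy rel.\ $S$ from the identity to the map $r$ of Lemma~\ref{lem:retract}. After adjusting corners, regard $D_\sigma\times I$ as a smooth bordism of manifolds with boundary from $D_\sigma\times\{0\}$ to $D'\times\{1\}$. The remaining part of its boundary is $(S\times I)\cup(W\times\{1\})$, which $H$ maps into $S$.

The bordism deformation retracts to $D_\sigma\times\{0\}$, so the bundle data of the normal map $\Id\colon D_\sigma\to D$ extend over it. Thus this normal map is normally bordant to one whose underlying map is the diffeomorphism $u\colon D'\to D$. The bundle data covering $u$, together with the derivative of $u$, identify the target bundle with the stable normal bundle of $D$. Under this identification we have the identity normal map.
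\end{proof}

\subsection{The Bockstein}
The last step is a standard property of $\Top/\PL\to\G/\PL$; see~\cite[Annex~C, Theorem~15.1]{KS}, and also~\cite[\S\S5, 8]{OPR}.

\begin{proof}[Proof of Proposition~\ref{prop:spine}]
By Lemma~\ref{lem:normal}, the class $d(\sigma)\in[D,\Top/\PL]$ maps to zero in $[D,\G/\PL]$. In the fibre sequence
\[
\Omega(\G/\Top)\xrightarrow{\ \Omega k\ }\Top/\PL\longrightarrow\G/\PL\longrightarrow\G/\Top\xrightarrow{\ k\ }K(\Z/2,4)
\]
it is therefore pulled back from $\Omega k\in H^3(\Omega(\G/\Top);\Z/2)$. Since $\Sq^1$ is a stable operation, it is enough to show that $\Sq^1k=0$.

Localised at $2$, the space $\G/\Top$ is the product of the spaces $K(\Z/2,4i-2)$ and $K(\Z_{(2)},4i)$ for $i\geq1$~\cite[Chapter~7]{MM}. Hence $H^4(\G/\Top;\Z/2)$ is spanned by the square of a class of degree two and the reduction of a class with $\Z_{(2)}$ coefficients. Both are killed by $\Sq^1$.
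\end{proof}

\begin{corollary}\label{cor:spine}
Let $E\to Y$ be a smooth rank two vector bundle over a compact connected smooth $4$-manifold, and let $\sigma$ be a smoothing of $E$ rel.\ $\partial E$. Regard $d(\sigma)$ as an element of $H^3(Y,\partial Y;\Z/2)$. If the zero section is homotopic rel.\ boundary to a smooth embedding $g\colon Y\to E_\sigma$, then $\langle w_1(Y),\PD(d(\sigma))\rangle=0$.
\end{corollary}

\begin{proof}
If $Y$ is closed, Wu's formula gives $\Sq^1d(\sigma)=w_1(Y)\smile d(\sigma)$, and Proposition~\ref{prop:spine} applies.

Otherwise double $Y$ and $E$. Extend $\sigma$ over the second copy of $E$ by the standard smooth structure, and extend $g$ by the zero section. The Poincar\'e dual of the class of the new smoothing is the image of $\PD(d(\sigma))$ under the inclusion of $Y$ in its double. The result now follows from the closed case.
\end{proof}

\section{Proof of Theorem~\ref{thm:obstruction} and Corollary~\ref{cor:orientable}}\label{sec:proofB}

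\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
Let $F\colon E\to N$ be a tubular neighbourhood of $f$.

Suppose that $\omega(f)=0$. In each component of $Y$, represent $\PD(\kappa(f))$ by a single smoothly embedded circle. By hypothesis these circles preserve orientation. Proposition~\ref{prop:realise} gives a locally flat embedding $g\colon Y\to E$ with $\kappa(g)=\kappa(f)$, as close to the zero section as we like. In particular $g$ is homotopic to the zero section by a small homotopy rel.\ boundary. By Lemma~\ref{lem:satellite},
\[
\kappa(F\circ g)=\kappa(g)+\kappa(f)=0.
\]
So by Lemma~\ref{lem:isotopy}, a further small isotopy makes $F\circ g$ smooth.

Conversely, suppose that $f$ is smoothly approximable. A sufficiently small homotopy from $f$ to a smooth embedding stays inside $F(E)$. Let $\sigma$ be the smoothing of $E$ pulled back along $F$, so that $d(\sigma)=\kappa(f)$. Then the zero section is homotopic rel.\ boundary to a smooth embedding in $E_\sigma$. Applying Corollary~\ref{cor:spine} to each component of $Y$ gives $\omega(f)=0$.
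\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orientable}]
If $w_1(Y)=0$, then $\omega(f)=0$ for every $f$.
\end{proof}

\section{Proof of Theorem~\ref{thm:concordance}}\label{sec:proofD}

Part~\ref{it:conc1} is Corollary~\ref{cor:orientable} with $Y=\Sigma\times I$ and $N=X\times I$.

For part~\ref{it:conc2} we trivialise an exotic smoothing of a product, as in~\cite[\S6]{OPR}; in our dimension no stabilisation is needed. Put $X=\Sigma\times T^2$ and $Y=\Sigma\times I$, and let $e_0(y)=(y,0)$. Let $x\in H^3(Y,\partial Y;\Z/2)$ be Poincar\'e dual to an orientation-reversing loop. By Theorem~\ref{thm:KS} there is a smoothing $\sigma$ of $X\times I$ rel.\ boundary such that $d(\sigma)$ is the pullback of $x$.

By topological invariance of Whitehead torsion, $(X\times I)_\sigma$ is a smooth $s$-cobordism of dimension six. So there is a diffeomorphism
\[
\Phi\colon(X\times I)_\sigma\longrightarrow X\times I
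\]
that is the identity near $X\times\{0\}$ and has the form $\varphi\times\Id$ near $X\times\{1\}$, for a diffeomorphism $\varphi$ of $X$. Then $\Phi\circ(e_0\times\Id)$ is a topological concordance from $e_0$ to the smooth embedding $e_1:=\varphi\circ e_0$.

Suppose that $c$ is a smooth concordance from $e_0$ to $e_1$. Consider the covering space $E=\Sigma\times\R^2\times I$ of $X\times I$, with the pulled back smoothing $\widetilde\sigma$. The embedding $\Phi^{-1}\circ c$ lifts to a smooth embedding $g\colon Y\to E_{\widetilde\sigma}$. It satisfies $g(y,t)=(y,0,t)$ near $t=0$ and $g(y,t)=(y,v,t)$ near $t=1$, for some $v\in\Z^2$.

Choose a smooth function $\lambda\colon I\to I$ equal to $0$ near $0$ and to $1$ near $1$. Transport $g$ and $\widetilde\sigma$ along the shear $(y,z,t)\mapsto(y,z-\lambda(t)v,t)$. This is a diffeomorphism of the standard smooth structure and covers the identity of $Y$, so the class of the smoothing is still $x$. We may therefore assume that $v=0$.

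The difference between $g$ and the zero section, up to homotopy rel.\ boundary, is now an element of $\pi_1(\operatorname{Map}(\Sigma,\Sigma),\Id)$. Since $\Sigma$ is aspherical this group is the centre of $\pi_1(\Sigma)$~\cite{Gottlieb}, which is trivial because $\Sigma$ is closed and hyperbolic. So $g$ is homotopic rel.\ boundary to the zero section. Corollary~\ref{cor:spine} then gives $\langle w_1(Y),\PD(x)\rangle=0$, contrary to the choice of $x$. \qed

\section{Proof of Theorem~\ref{thm:example}}\label{sec:proofA}

Let $\widehat Y\to Y$ be the orientation cover. Let $\Z/2$ act on $\widehat Y$ by the deck transformation, and on $\R^2$ and $T^2=\R^2/\Z^2$ by $(z_1,z_2)\mapsto(z_1,-z_2)$. Set
\[
E=(\widehat Y\times\R^2)/(\Z/2),\qquad N_0=(\widehat Y\times T^2)/(\Z/2).
\]
The action reverses the orientation of each factor, so $N_0$ is orientable. It is compact, and it is closed if $Y$ is. The manifold $E$ is a rank two vector bundle over $Y$, and $E\to N_0$ is a covering map over~$Y$.

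Let $x\in H^3(Y,\partial Y;\Z/2)$ be Poincar\'e dual to an orientation-reversing loop. By Theorem~\ref{thm:KS} there is a smoothing $\sigma$ of $N_0$ rel.\ boundary such that $d(\sigma)$ is the pullback of $x$. Define $N=(N_0)_\sigma$, and let $f\colon Y\to N$ be the image of the zero section. This is a locally flat embedding.

Suppose that $f$ is homotopic rel.\ boundary to a smooth embedding. Lift the homotopy to $E$, starting at the zero section. It ends at a lift of a smooth embedding, which is itself a smooth embedding for the pulled back smoothing $\widetilde\sigma$. But $d(\widetilde\sigma)=x$ and $\langle w_1(Y),\PD(x)\rangle=1$, contradicting Corollary~\ref{cor:spine}. \qed

\begin{remark}\label{rem:high}
In higher dimensions the same argument gives orientable examples. Let $a$ generate $H^1(\RP^5;\Z/2)$, and let $\sigma$ be a smoothing of $\RP^5$ with $d(\sigma)=a^3$. For $m\geq5$ consider the locally flat inclusion
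\[
\RP^5\times T^{m-5}\longrightarrow(\RP^5)_\sigma\times T^{m-5}\times T^2.
\]
A homotopy to a smooth embedding would lift to the cover in which $T^2$ is replaced by $\R^2$. This contradicts Proposition~\ref{prop:spine}, since $\Sq^1a^3=a^4\neq0$.
\end{remark}

\end{document}
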